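# Two-sided energy-norm error estimates and instance-optimal adaptivity for the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an a posteriori estimator for the Newmark finite element method that is equivalent to the maximum-in-time energy error. Under a reverse CFL condition, the equivalence holds with absolute constants for every mesh, every time grid and all finite-energy initial data. For the homogeneous equation there is no remainder term. A second equivalence covers small time steps, and an example shows that some restriction on the step is necessary. We then give an adaptive algorithm that is instance optimal in the total number of space-time unknowns. Finally, for time-smooth data, we obtain two-sided bounds under arbitrary mesh changes.

## 1. Previous results

Gorynina, Lozinski and Picasso [1] bound the maximum-in-time energy error of the Newmark scheme from above. They leave open both a lower bound (efficiency) and the construction of an adaptive algorithm. To my knowledge, the best results on these questions are the following.

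* **Efficiency.** Bernardi and Süli [2] prove lower bounds that involve a different norm from their upper bounds. Chaumont-Frelet [3] and Chaumont-Frelet and Ern [4] prove two-sided bounds, up to higher-order terms, in a damped $L^2$-in-time energy norm. They assume zero initial data, a time-smooth source and a fixed mesh. The fully discrete result [4] needs a constant step and adds the time estimator to the error measure. Two-sided bounds also exist in special space-time norms [5, 6]. In the standard norms, residual and error are not equivalent [7].
* **Mesh change.** Upper bounds are known [8, 9]. Lower bounds are stated as open in [4, 9].
* **Adaptivity.** For the heat equation, Feischl, Gräßle and Niederkofler [10] obtain instance optimality under a reverse CFL condition. For the wave equation, convergence and optimality of adaptive time-stepping methods are stated as open in [11].
* **Rough data.** The classical lower error bounds concern the worst datum in a smoothness class, on uniform grids [12, 13].

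We do not try to bound the residual by the error. We use instead that numerical dispersion has a sign. The scheme loses the phase of all frequencies above an explicit threshold, so the energy in those frequencies is itself part of the error.

## 2. Setting and new results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope, $A=-\Delta$ with Dirichlet conditions, and $G=A^{-1}$. Write $|v|_0$ for the $L^2$ norm and $|v|_1=|\nabla v|_0$. The energy space $\mathcal H=H^1_0\times L^2$ has norm $\|\cdot\|$, and $\|\cdot\|_\infty$ denotes the supremum over $[0,T]$. With $U=(u,u')$, the equation $u''+Au=f$ reads
$$U'=LU+F,\qquad U(0)=U_0\in\mathcal H,\qquad L(u,v)=(v,-Au),\quad F=(0,f).$$
The operator $L$ is skew-adjoint, with inverse $K(u,v)=(-Gv,u)$. We assume throughout that $T\ge\|K\|$, the Friedrichs constant of $\Omega$. Put
$$[f]=\sum_{k=0}^3T^{k-3}\|f^{(k)}\|_{L^1(0,T;L^2)},$$
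so that $\|F^{(k)}\|_\infty\le T^{2-k}[f]$ for $k\le2$.

Let $V_h\subset H^1_0$ be finite-dimensional, with Ritz projection $\Pi$ and discrete operator $A_h$. Let $P$ be the orthogonal projection of $\mathcal H$ onto $\mathcal H_h=V_h\times V_h$. Set $Q=I-P$, $L_h(u,v)=(v,-A_hu)$ and $K_h=L_h^{-1}$. The Aubin–Nitsche constant
$$\kappa=\sup_{|g|_0=1}|(I-\Pi)Gg|_1$$
is $O(h)$ for finite elements on convex domains, and $O(h^\theta)$ with some $\theta>0$ in general. By duality, $|(I-\Pi)v|_0\le\kappa|(I-\Pi)v|_1$. The definitions then give
$$PKP=K_hP,\qquad PKF=K_hPF,\qquad \|QK\|=\|KQ\|\le\kappa\le T,\qquad\|K_h\|\le T.\tag{1}$$

Take any grid $0=t_0<\dots<t_N=T$ with $N\ge2$, steps $\tau_n$, and $\tau=\max\tau_n$. The Newmark scheme of [1] is
$$W^{n+1}-W^n=\tfrac{\tau_n}{2}\big(L_h(W^{n+1}+W^n)+PF(t_{n+1})+PF(t_n)\big),\qquad W^0\in\mathcal H_h.\tag{2}$$
Let $W=(w,z)$ be its piecewise linear interpolant, and put
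$$E=\|U-W\|_\infty,\qquad \sigma=\Big(\sum\tau_n^3\Big)^{1/3},\qquad\sigma_5=\Big(\sum\tau_n^5\Big)^{1/5}.$$
Then $\tau\le\sigma_5\le\sigma$. We call the discretization **admissible** if
$$T\kappa^2\le\gamma^2\sigma^3,\tag{3}$$
where $\gamma\in(0,1)$ is a small absolute constant fixed in Section 3. Condition (3) implies $\kappa\le\gamma\tau$, and for equal steps the two are equivalent. On convex domains it includes, for small $h$, the choice $\tau\simeq h^{1/2}$ that balances the errors for linear elements.

### The estimator

Choose any $s$ with
$$\sigma_5\le s\le\sigma,\qquad T\kappa^2\le\gamma^2s^3.\tag{4}$$
Define the *free parts* of the initial values by
$$U^\circ=U_0+\sum_{k=0}^2K^{k+1}F^{(k)}(0),\qquad W^\circ=W^0+\sum_{k=0}^2K_h^{k+1}PF^{(k)}(0).$$
Split $[0,T]$ into $\lceil T/\tau\rceil$ equal intervals $I_j$, and let $g_j$ be the mean of $f-z'$ over $I_j$. Let $\widetilde W$ be the piecewise quadratic two-stage Gauss collocation solution with the same space, grid and initial value as $W$. Set $\eta=\eta_0+\eta_S+\eta_T+\eta_D$, where
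$$\eta_0=\|U_0-W^0\|,\qquad \eta_S=\max_j|(I-\Pi)Gg_j|_1,$$
$$\eta_T=\|\widetilde W-W\|_\infty,\qquad \eta_D=s^3\|(I-sL_h)^{-3}L_h^3W^\circ\|.$$
The term $\eta_S$ consists of Galerkin errors for Poisson problems with known right-hand sides. Standard elliptic estimators are equivalent to it, up to the usual spatial oscillation of $f$ [14]. The new *dispersion indicator* $\eta_D$ costs a fixed number of linear solves for the whole run.

**Theorem 1 (two-sided estimate).** *For every admissible discretization, all $U_0\in\mathcal H$ and $W^0\in\mathcal H_h$, and all $f$ with $[f]<\infty$,*
$$E+s^3[f]\simeq\eta+s^3[f]$$
*with absolute constants. In particular, $E\simeq\eta$ if $f=0$.*

No saturation assumption, mesh regularity, step-ratio condition or compatibility condition is needed. For equal steps and the smallest $s$ in (4), the source term is $O(\tau^{12/5}+\kappa^2)$.

The proof also identifies the error for each individual datum. Let $\bar u_j$ be the mean of $u$ over $I_j$, and define
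$$\phi_s(\lambda)=\min(1,s|\lambda|)^3,\qquad\mu(\sigma)=\|\phi_\sigma(L)U^\circ\|+\sigma^3[f],$$
$$\beta=\max_t|(I-\Pi)u(t)|_1,\qquad\bar\beta=\max_j|(I-\Pi)\bar u_j|_1\le\beta.$$

**Corollary 2 (error law).** *Every admissible discretization satisfies*
$$\beta+\mu(\sigma)\lesssim E+\sigma^3[f].\tag{5}$$
*If moreover the steps are equal and $W^0=PU_0$, then*
$$E+\sigma^3[f]\lesssim\bar\beta+\mu(\sigma).\tag{6}$$

For small steps, spatial dispersion takes the place of temporal dispersion.

**Theorem 3 (small steps).** *Let $f=0$, let $\Omega$ be convex, and use linear elements on any quasi-uniform mesh. There is $c>0$ such that, for every time grid with $\tau\le ch$ and all $U_0$, $W^0$,*
$$E\simeq\eta_0+h\|L_hW^0\|+\eta_D,\qquad\text{where now } s^3=Th^2.$$
*The constants depend only on $\Omega$ and on the shape regularity and quasi-uniformity of the mesh.*

**Proposition 4 (sharpness).** *(a) The estimator of [1] is not efficient: it can exceed $E$ by a factor of order $N$.*

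*(b) For $d=1$ and $\tau=h/\sqrt2$, there are data of unit energy for which $E\lesssim h^{1/3}$, while the space error and the time error each stay above a positive constant.*

By (b), an estimator that dominates the space error or the time error separately cannot be efficient for all ratios $\tau/h$.

**Theorem 5 (instance optimality).** *Use Lagrange elements of degree $p$ on conforming newest-vertex-bisection refinements of a suitably labelled mesh $\mathcal T_0$. Let $U_0\in\mathcal H$ be arbitrary. Let $[f]<\infty$, with each $f(t)$ piecewise polynomial of degree at most $p$ on $\mathcal T_0$.*

*For every $\varepsilon>0$, the algorithm of Section 5 stops with $E+\sigma^3[f]\le C\varepsilon$. Consider any admissible discretization, on such a mesh $\mathcal T_*$ and with $N_*$ arbitrary steps, for which $E_*+\sigma_*^3[f]\le c\varepsilon$. Then*
$$\sum_{\text{all runs of the algorithm}}(\text{number of steps})\cdot(\text{number of elements})\le C\,N_*\,\#\mathcal T_*.$$
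*The constants $c,C>0$ are independent of $\varepsilon$, $T$, $U_0$ and $f$.*

**Theorem 6**, stated in Section 6, gives two-sided bounds for any approximation with values in $\mathcal H$. It covers leapfrog, local time stepping and arbitrary mesh changes.

**Scope.** Theorem 5 compares with discretizations that use one spatial mesh for all times. It counts unknowns, not the arithmetic in the linear solves or in the coarsening step. Theorem 6 needs time-smooth data. Sources that are singular in time are not treated.

## 3. Proof of Theorem 1 and Corollary 2

All constants in this section are absolute and independent of $\gamma$. A *semidiscrete solution* is a solution of $X'=L_hX+PF$. Its free part $X^\circ$ is defined from $X(0)$ in the same way as $W^\circ$, so that $X'''(0)=L_h^3X^\circ$. We often use
$$\|\phi_s(L_h)K_h^k\|\le s^k,\qquad\|\phi_s(L)K^k\|\le s^k\qquad(0\le k\le3).$$
Let $U_h$ be the semidiscrete solution with $U_h(0)=W^0$, and put
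$$D=\|U_h-W\|_\infty,\qquad M=\|\phi_s(L_h)W^\circ\|\simeq\eta_D,\qquad m=M+s^3[f].$$

### 3.1 Time stepping

**Lemma 7.** *Let $X$ be a semidiscrete solution, with Newmark and Gauss approximations $X_{\rm N}$ and $X_{\rm G}$ starting from $X(0)$. Let $s\ge\sigma_5$.*

*(a) $\|X_{\rm G}-X\|_\infty\lesssim\|\phi_s(L_h)X^\circ\|+s^3[f]$.*

*(b) If $X^\circ=0$, then at every node $\|X_{\rm N}-X\|\lesssim\sigma^3[f]$ and $\|\phi_s(L_h)(X_{\rm N}-X)\|\lesssim s^3[f]$.*

*(c) If $f=0$, then $\|X_{\rm N}-X\|_\infty\lesssim\|\min(1,\sigma^3|L_h|^3+\tau^2|L_h|^2)X^\circ\|$.*

*Proof.* First let $f=0$. Diagonalize $L_h$, and for an eigenvalue $i\lambda$ put $y=\tau_n\lambda$. The one-step multipliers have modulus one. They differ from $e^{iy}$ by $O(|y|^3)$ for Newmark and by $O(|y|^5)$ for Gauss. Inside a step, the multipliers are uniformly bounded and have errors $O(y^2)$ and $O(|y|^3)$ respectively. Here the Gauss stage equations are uniformly invertible because the Gauss matrix has no purely imaginary eigenvalue. Summation gives (c), the case $f=0$ of (a), and the nodal Newmark bound $C\|\phi_\sigma(L_h)X^\circ\|$.

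If $F$ is quadratic in $t$, then
$$X=e^{tL_h}X^\circ-\sum_{k=0}^2K_h^{k+1}PF^{(k)}(t).$$
The polynomial part is reproduced exactly by Gauss, and at the nodes by Newmark. The corresponding errors are therefore those of the free wave.

By Taylor's formula, it remains to treat zero initial data with the source $\frac12(t-r)_+^2\Phi$, where $\Phi=PF'''(r)$, and then to integrate over $r$. On the step containing $r$, all three solutions are $O(\tau^3\|\Phi\|)$, and this discrepancy propagates stably. After that step the source is quadratic and the free wave is $e^{(t-r)L_h}K_h^3\Phi$. So the Gauss error is $O(s^3\|\Phi\|)$ and the nodal Newmark error is $O(\sigma^3\|\Phi\|)$. After applying $\phi_s(L_h)$, the latter is at most $C\tau^3\|\Phi\|+2\|\phi_s(L_h)K_h^3\Phi\|\lesssim s^3\|\Phi\|$. ∎

In particular, $|D-\eta_T|\lesssim m$.

### 3.2 Reconstructing the low frequencies

This subsection uses only $T\kappa^2\le s^3$. Split $W^\circ=W_{\rm lo}+W_{\rm hi}$ with $W_{\rm lo}=\mathbf 1_{\{s|L_h|\le1\}}W^\circ$. Let $Y$ be the semidiscrete solution with free part $W_{\rm lo}$. Then
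$$\|U_h-Y\|_\infty=\|W_{\rm hi}\|\le M,\qquad s^3\|Y'''\|_\infty\le\|\phi_s(L_h)W_{\rm lo}\|+s^3[f]\le m.\tag{7}$$
Put $\xi=QK(Y'-F)$. By (1) and $Y''=K_h(Y'''-PF'')$,
$$\|\xi''\|_\infty+T^{-1}\|\xi'\|_\infty\lesssim\kappa s^{-3}m.\tag{8}$$

Also by (1), $Y+\xi=K(Y'-F)$. This is the elliptic reconstruction of [15, 16]. We correct it once more. The function $\widehat Y=Y+\xi+K\xi'$ satisfies
$$\widehat Y'=L\widehat Y+F+K\xi''.$$
Let $\widehat U$ be the exact solution with $\widehat U(0)=\widehat Y(0)$. Since $\xi=Q\xi$, Duhamel's formula, (1) and (8) give
$$\|\widehat U-Y-\xi\|_\infty\le\kappa\|\xi'\|_\infty+T\kappa\|\xi''\|_\infty\lesssim T\kappa^2s^{-3}m.\tag{9}$$
The difference $R=U-\widehat U$ solves the homogeneous equation, so its norm is constant. Evaluate it at $t=0$, and use $U-U_h=R+(\widehat U-Y)+(Y-U_h)$. This yields
$$\|R\|+|E-D|\lesssim\eta_0+\|\xi\|_\infty+m.\tag{10}$$

### 3.3 The upper bound

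Now assume (3) and (4), so that $\kappa\le\gamma\tau\le\gamma s$. There are at least two intervals $I_j$, and their length lies in $[\tau/2,\tau]$. Since $A\bar u_j$ is the mean of $f-u''$ over $I_j$,
$$|A\bar u_j-g_j|_0\le4E/\tau,\qquad\text{hence}\qquad\eta_S\le\bar\beta+4\gamma E\lesssim E.\tag{11}$$
For any Hilbert-space-valued $q\in C^2[0,T]$ with means $\bar q_j$, Taylor expansion on two adjacent intervals gives
$$\|q\|_\infty+\tau\|q'\|_\infty\lesssim\max_j\|\bar q_j\|+\tau^2\|q''\|_\infty.\tag{12}$$
The mean of $QK(W'-F)$ over $I_j$ is $((I-\Pi)Gg_j,0)$. Therefore $\|\bar\xi_j\|\le\eta_S+4\gamma\|Y-W\|_\infty$. By (7), (8) and (12),
$$\|\xi\|_\infty\lesssim\eta_S+\gamma(D+m).\tag{13}$$
Inserting this in (10) proves the upper bound:
$$E\lesssim\eta_0+\eta_S+D+m\lesssim\eta+s^3[f].\tag{14}$$
For small $\gamma$, estimates (10), (11) and (13) also give
$$D+\|R\|\lesssim E+m.\tag{15}$$
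Thus $\eta\lesssim E+m$. It remains to prove that $M\lesssim E+s^3[f]$.

### 3.4 The lower bound for frequencies below $1/\tau$

Put
$$E_1=E+s^3[f]+\gamma m,\qquad\chi=\mathbf 1_{\{\tau|L_h|\le1\}}.$$
Note that $\chi W_{\rm lo}=W_{\rm lo}$. Define operators $\mathcal H_h\to\mathcal H$ by
$$B=QKL_h,\qquad J=I+B+KBL_h.$$
Since $I+B=KL_h$, we have $LJ=L_h+BL_h$, and so
$$JL_h-LJ=KQKL_h^3.$$
Set $X=\chi J^*R+e^{tL_h}W_{\rm lo}$. Differentiating $(R,J\chi\Phi)$ for $\Phi\in\mathcal H_h$ and using this identity gives
$$X'=L_hX+L_h^3\rho,\qquad\rho=-\chi PKQKR,\qquad\|\rho\|\le\kappa^2\|R\|.$$
Moreover, $\|\chi J^*R-\chi PR\|\le(\gamma+\gamma^2)\|R\|\lesssim E_1$ by (15).

Let $S_n$ be the homogeneous Newmark propagator from $0$ to $t_n$. Write
$$Y=e^{tL_h}W_{\rm lo}+Y_p,\qquad W^n=S_nW^\circ+W_p^n,$$
where $Y_p$ has free part zero and $W_p$ is its Newmark approximation. Then $d^n:=X(t_n)-S_n\chi W^\circ$ is the value at $t_n$ of
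$$(\chi J^*R-\chi PR)+\chi P(U-W)-\chi P(\widehat U-Y-\xi)+\chi(W_p-Y_p).$$
The first three terms are $O(E_1)$. Applying Lemma 7(b) to the last one gives
$$\|\phi_s(L_h)d^n\|+(s/\sigma)^3\|d^n\|\lesssim E_1.\tag{16}$$

Complexify and write $L_h=iH$ with $H$ self-adjoint. One Newmark step is the unitary operator $e^{i(\tau_nH-\theta_n)}$, with phase lag
$$\theta_n=\tau_nH-2\arctan(\tau_nH/2).$$
By Duhamel's formula, $X(t_{n+1})=e^{i\tau_nH}X(t_n)+H^3r_n$ with $\|r_n\|\le\tau_n\kappa^2\|R\|$. Multiply by $S_{n+1}^{-1}$ and sum over $n$:
$$\sum_n(e^{i\theta_n}-1)\,\chi W^\circ=S_N^{-1}d^N-d^0-\sum_n(e^{i\theta_n}-1)S_n^{-1}d^n-H^3\sum_nS_{n+1}^{-1}r_n.$$
The derivative of $x-2\arctan(x/2)$ is $x^2/(4+x^2)$. On the range of $\chi$ we therefore have $\frac1{15}\le\theta_n/(\tau_nH)^3\le\frac1{12}$. For each frequency, all the lags have the same sign, so
$$\Big|\sum_n(e^{i\theta_n}-1)\Big|\ge\Big|\sum_n\sin\theta_n\Big|\ge\frac{\sigma^3|H|^3}{16},\qquad|e^{i\theta_n}-1|\le\frac{\tau_n^3|H|^3}{12}.$$
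Apply the operator $\phi_s(H)(\sigma H)^{-3}$, whose norm is at most $(s/\sigma)^3$, to the summed identity. By (3), (15) and (16),
$$\|\phi_s(H)\chi W^\circ\|\lesssim\frac{s^3}{\sigma^3}\max_n\|d^n\|+\max_n\|\phi_s(H)d^n\|+\frac{T\kappa^2}{\sigma^3}\|R\|\lesssim E_1.\tag{17}$$

### 3.5 The lower bound for frequencies above $1/\tau$

By (7) and (17), $s^3\|Y'''\|_\infty\lesssim E_1$. On a longest time step, $W$ is affine and
$$R=(U-W)+W-Y-\xi-(\widehat U-Y-\xi).$$
So on that step $R$ differs from a quadratic polynomial by at most
$$C\big(E+\tau^3\|Y'''\|_\infty+\tau^2\|\xi''\|_\infty+\gamma^2m\big)\lesssim E_1.$$
Taking third differences gives $\|(e^{rL}-I)^3R(0)\|\lesssim E_1$ for $0<r\le\tau/3$. The mean of $|e^{ir\lambda}-1|^6$ over these $r$ is at least $c\,\phi_\tau(\lambda)^2$. Hence $\|\phi_\tau(L)R(0)\|\lesssim E_1$.

For $\nu\in(0,1)$, split $R(0)=R_1+R_2$ with $R_1=\mathbf 1_{\{\tau|L|\le\nu\}}R(0)$. Then $\|R_2\|\lesssim\nu^{-3}E_1$. By (1), $\|(I-\chi)PK\|\le\tau+\kappa\le2\tau$, and so
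$$\|(I-\chi)PR_1\|\le2\tau\|LR_1\|\le2\nu\|R\|.$$
By (9), $PR(0)=W_{\rm hi}+O(E_1)$, and $(I-\chi)W_{\rm hi}=(I-\chi)W^\circ$. Combining these facts with (15) and (17), we obtain
$$m\le C\nu^{-3}\big(E+s^3[f]+\gamma m\big)+C\nu(E+m).$$
Choose first $\nu$ and then $\gamma$ small enough to absorb the terms in $m$. This gives $m\lesssim E+s^3[f]$ and proves Theorem 1. ∎

### 3.6 Proof of Corollary 2

Take $s=\sigma$ and write $\mu=\mu(\sigma)$. The identity $Y=K(Y'-F)-\xi$ and its first two derivatives give
$$U^\circ=R(0)+K^3Y'''(0)-K^2\xi''(0).$$
Hence
$$\|\phi_s(L)U^\circ\|\le\|R\|+m+s\kappa\|\xi''\|_\infty\lesssim E+s^3[f].$$
Since $\beta\le E$, this proves (5).

For (6), let $Z=(y,y')$ be the exact solution with free part $\mathbf 1_{\{s|L|\le1\}}U^\circ$. Then $Z\in C^3([0,T];\mathcal H)$, $\|U-Z\|_\infty\le\mu$ and $s^3\|Z'''\|_\infty\le\mu$. The identities $Z^{(k)}=K(Z^{(k+1)}-F^{(k)})$ for $k\le2$ imply
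$$\|QZ''\|_\infty+T^{-1}\|QZ'\|_\infty\lesssim\kappa s^{-3}\mu.$$
Projecting the same identities with (1) shows that the discrete free part of $PZ(0)$ is
$$K_h^3PZ'''(0)+\sum_{k=0}^2K_h^kPKQZ^{(k+1)}(0).$$
After applying $\phi_s(L_h)$, each term is $O(\mu)$. Since $\|W^0-PZ(0)\|\le\mu$, we get $m\lesssim\mu$.

Next apply (12) to $q=(I-\Pi)y$ in $H^1_0$. Since $\|QZ\|\le|q|_1+\kappa|q'|_1$, this yields $\eta_0=\|QU_0\|\lesssim\bar\beta+\mu$.

For equal steps $\sigma^3=T\tau^2$. Therefore $\tau^2|L_h|^2\le\sigma^3|L_h|^3$, and the linear interpolation error of $Y_p$ is at most $\tau^2\|Y_p''\|_\infty\lesssim\sigma^3[f]$. Lemma 7(b,c) now gives $D\lesssim m$. By (11) and (14), $E\lesssim\bar\beta+\mu+\gamma E$. This proves (6) for small $\gamma$. ∎

## 4. Small steps and cancellation

### Proof of Theorem 3

The hypotheses give $\kappa\lesssim h$ and $\|L_h\|\lesssim h^{-1}$. The element-bubble estimate [14] gives $h|g|_0\lesssim|(I-\Pi)Gg|_1$ for $g\in V_h$. So $\kappa\simeq h$. We may therefore take $s^3=T\kappa^2$ and assume $\tau\le c_1\kappa$ with $c_1$ small. Put $a=\kappa\|L_hW^0\|$.

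We have $\|\xi\|_\infty\le a$, and Lemma 7(c) gives $D\lesssim M+a$. The upper bound follows from (10).

For the lower bound, interpolate the $W^n$ by the unitary flow
$$\Psi'=(I+\mathcal N)L_h\Psi,\qquad\mathcal N=-\theta_n/(\tau_nH)\ \text{ on }(t_n,t_{n+1}).$$
Here $|\mathcal N|\le\tau^2H^2\lesssim c_1^2$. The error $e=U-\Psi$ satisfies $\|e\|_\infty\le E+2c_1a$.

Let $\Phi$ be a fixed real rational function of $L_h$ applied to $\Psi$. Then $\|L_h\Phi\|$ is constant in time, and
$$\|B\Phi\|\le\kappa\|L_h\Phi\|,\qquad\int_0^T\|B\Phi\|^2\,dt\gtrsim T\kappa^2\|L_h\Phi\|^2.\tag{18}$$
Indeed, the bubble estimate bounds $\|B\Phi\|$ below by $c\kappa$ times the norm of the second component of $L_h\Phi$. In a mode of frequency $\lambda\ge1/T$, this component is the amplitude times $\cos\vartheta(t)$, where $\lambda/2\le\vartheta'\le\lambda$. Hence $\int_0^T\cos^2\vartheta\,dt\gtrsim T$.

Since $(KU)'=U$ and $Q\Psi=0$,
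$$B(I+\mathcal N)\Psi=Qe-(QKe)'.\tag{19}$$
Test (19) with $B\Psi$ and integrate the last term by parts. By (18),
$$(c-Cc_1^2)Ta^2\lesssim T\|e\|_\infty a.$$
For small $c_1$ it follows that $a+\|e\|_\infty\lesssim E$.

It remains to bound $M$. Define
$$\Phi_j=L_h^j(I-s^6L_h^6)^{-1}\Psi,\qquad x_j=\|\Phi_j\|,\qquad b_j=B\Phi_j,\qquad n_j=B\mathcal N\Phi_j.$$
The $x_j$ are constant in time and log-convex in $j$. We have
$$M\simeq s^3x_3+s^6x_6,\qquad\kappa x_{j+1}\lesssim x_j,\qquad\kappa x_1+\kappa s^3x_4\lesssim a,$$
$$b_j'=b_{j+1}+n_{j+1},\qquad\|b_j\|\le\kappa x_{j+1},\qquad\|n_j\|\le\kappa\tau^2x_{j+3}.$$
We test (19) with $s^3b_4$.

*Left side.* Since $\Psi=\Phi_0-s^6\Phi_6$, the left side equals
$$s^3\int(b_0+n_0,b_4)-s^9\int(b_5',b_4).$$
Integrate the first term by parts twice and the second once. This produces
$$s^3\int\|b_2\|^2+s^9\int\|b_5\|^2\gtrsim M^2,$$
by (18), together with the following remainders:

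* boundary terms of size $s^3\kappa^2x_1x_4+s^9\kappa^2x_5x_6\lesssim aM$;
* terms $s^3\int(n_j,b_{4-j})$ with $0\le j\le4$, of size $s^6\tau^2x_1x_7\lesssim aM$;
* the term $s^9\int(b_5,n_5)$, of size $O(c_1^2M^2)$.

*Right side.* Integration by parts gives
$$\Big|\int((QKe)',s^3b_4)\Big|\lesssim E\,s^3\kappa^2(x_5+Tx_6)\lesssim EM.$$
For the other term put $Z=s^3\Phi_3$. Using $I+B=KL_h$, we find
$$(Qe,s^3b_4)=(U,BL_hZ)=\frac{d}{dt}(U,(I+B)Z)-(U,(I+B)\mathcal NL_hZ).$$
For $X\in\mathcal H_h$ we have $(U,(I+B)X)=(\Psi,X)+O(E\|X\|)$. Also $(\Psi,Z)$ is constant, and $|(\Psi,\mathcal NL_hZ)|\le\tau^2s^{-3}M^2$ by the spectral theorem. Hence
$$\Big|\int(Qe,s^3b_4)\Big|\lesssim E(s^3x_3+T\tau^2s^3x_6)+c_1^2M^2\lesssim EM+c_1^2M^2.$$

Altogether $M^2\lesssim EM+c_1^2M^2$, so $M\lesssim E$ for small $c_1$. ∎

### Proof of Proposition 4

(a) For $f=0$ and equal steps, the time estimator of [1] is equivalent to
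$$\sum_n\tau\|L_h(W^{n+1}-2W^n+W^{n-1})\|.$$
Let $U_0=W^0$ be a discrete mode of unit norm and frequency $\lambda\simeq1/\tau$. Each summand is then of order one, while $E\le2$.

(b) Take $\Omega=(0,1)$, uniform linear elements with $h=1/N$, and $T=1/\sqrt2$, so that $\tau=h/\sqrt2$. Let
$$u=\sqrt2\,\lambda^{-1}\cos(\lambda t)\sin(\lambda x),\qquad\lambda\in\pi\mathbb N,\qquad Th^2\lambda^3/24\to1.$$
Then $W^0=PU_0$ is the nodal interpolant. It is a discrete mode, with frequency
$$\lambda_h=\frac1h\sqrt{\frac{6(1-\cos\lambda h)}{2+\cos\lambda h}}=\lambda+\frac{h^2\lambda^3}{24}+O(h^4\lambda^5).$$
The Newmark frequency is
$$\frac2\tau\arctan\frac{\tau\lambda_h}2=\lambda_h-\frac{\tau^2\lambda^3}{12}+O(h^4\lambda^5)=\lambda+O(h^4\lambda^5).$$
Thus $E\lesssim h\lambda+h^4\lambda^5\lesssim h^{1/3}$. At time $T$, however, the phase of $U_h$ differs from the phases of both $U$ and $W$ by $1+o(1)$. So $\|U-U_h\|_\infty$ and $\|U_h-W\|_\infty$ stay bounded below. ∎

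## 5. An instance-optimal algorithm

We follow the refine-and-coarsen principle of Binev, Dahmen and DeVore [17], which is also used in [10]. Constants may now depend on $\mathcal T_0$ and $p$. Let $\mathcal T^{(b)}$ denote the result of $b$ rounds of bisecting every element and restoring conformity. For a bisection partition $\mathcal S$, conforming or not, put
$$\mathcal E(v,\mathcal S)=\sum_{\omega\in\mathcal S}\min_{q\in\mathbb P_p}\|\nabla(v-q)\|^2_{L^2(\omega)}.$$
We use three published facts.

* **(F1)** For conforming $\mathcal T$ and $v\in H^1_0$, one has $\mathcal E(v,\mathcal T)\le|(I-\Pi_{\mathcal T})v|_1^2\lesssim\mathcal E(v,\mathcal T)$ [18].
* **(F2)** Under the standard labelling condition on $\mathcal T_0$, the conforming closure of $\mathcal S$ has $O(\#\mathcal S)$ elements [17, 19].
* **(F3)** There is $q_0<1$ such that
$$|(I-\Pi_{\mathcal T^{(b)}})Gg|_1\lesssim q_0^b\big(|(I-\Pi_{\mathcal T})Gg|_1+h_{\max}|g|_0\big).$$
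The last term is absent if $g$ is piecewise polynomial of degree at most $p$ on $\mathcal T$. This is the contraction theorem of [20] with all elements marked, combined with efficiency of the residual estimator [14].

Taking $g=-\Delta\psi$, with $\psi$ a scaled bump in a largest element, shows that $h_{\max}\lesssim\kappa(\mathcal T)$. So (F3) implies
$$\kappa(\mathcal T^{(b)})\lesssim q_0^b\,\kappa(\mathcal T).\tag{20}$$

The maximum norm in time requires coarsening for all time levels at once. Rounding a linear program does this with no loss in $N$.

**Lemma 8.** *Let $w^0,\dots,w^N$ be finite element functions on $\mathcal T$, and let $r>0$. One linear program yields a bisection partition $\mathcal S$ such that*

* *$\max_n\mathcal E(w^n,\mathcal S)\le2r^2$;*
* *$\#\mathcal S\le2\#\mathcal S_*$ for every bisection partition $\mathcal S_*$ with $\max_n\mathcal E(w^n,\mathcal S_*)\le r^2$.*

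*Proof.* Let $\mathcal I$ be the set of simplices bisected in creating $\mathcal T$. For $\omega\in\mathcal I$, let $c_n(\omega)\ge0$ be the decrease of $\mathcal E(w^n,\cdot)$ caused by bisecting $\omega$. The local errors vanish on the elements of $\mathcal T$. By telescoping, $\mathcal E(w^n,\mathcal S)$ is therefore the sum of $c_n(\omega)$ over those $\omega\in\mathcal I$ that are not bisected in creating $\mathcal S$.

Minimize $\sum_\omega x_\omega$ over $x\in[0,1]^{\mathcal I}$, subject to
$$x_\omega\le x_{{\rm parent}(\omega)},\qquad\sum_\omega(1-x_\omega)c_n(\omega)\le r^2\quad\text{for all }n.$$
Each $\mathcal S_*$ supplies a feasible point of value at most $\#\mathcal S_*-\#\mathcal T_0$. Now bisect exactly the simplices with $x_\omega>1/2$. This set is closed under taking parents and has at most $2\sum x_\omega$ members. All other simplices have $1-x_\omega\ge1/2$, which gives the error bound. ∎

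### The algorithm

Fix $\alpha$ large, then $b$ large and $\gamma_1\le\gamma$ small, as specified in the proof. For each $N$, fix a mesh $\mathcal B_N$ with $\kappa(\mathcal B_N)\le\gamma_1T/N$ whose cardinality is minimal up to a fixed factor. These meshes do not depend on the data. On convex domains uniform meshes qualify, because there $\kappa\simeq h_{\max}$.

Start with $\mathcal S=\mathcal T_0$. For $N=2,4,8,\dots$ do the following.

1. **Refine.** Let $\mathcal T_N'$ be the conforming closure of the overlay of $\mathcal S$ and $\mathcal B_N$. Put $\mathcal T_N=(\mathcal T_N')^{(b)}$.
2. **Solve.** Run (2) on $\mathcal T_N$ with $N$ equal steps and $W^0=PU_0$.
3. **Estimate.** Compute $\zeta_N=\eta+\sigma^3[f]$, with $s=\sigma$ and with the residual estimator in place of $\eta_S$. Stop if $\zeta_N\le\varepsilon$.
4. **Coarsen.** Replace $\mathcal S$ by the output of Lemma 8 for the computed $w^n$, with $r=\alpha\zeta_N$.

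### Proof of Theorem 5

Put $\mu_N=\mu(TN^{-2/3})$. Then $\mu_N/4\le\mu_{2N}\le\mu_N$, and $\mu_N\to0$ by dominated convergence. With $N$ equal steps, both $\mathcal T_N'$ and $\mathcal T_N$ are admissible. We claim that
$$\bar\beta(\mathcal T_N)\le\mu_N.\tag{21}$$
Whenever (21) holds, Theorem 1 and Corollary 2 give
$$E_N\le C_1\mu_N,\qquad\zeta_N\simeq\mu_N,\tag{22}$$
with constants independent of $\alpha$, $b$ and $\gamma_1$. We fix $\alpha$ so that (22) implies $\alpha\zeta_N\ge(1+C_1)\mu_N$.

*Proof of (21).* We use induction, and first show that $\beta(\mathcal T_N')\le C_\alpha\mu_N$. For $N=2$, the bound $|L|\ge1/T$ gives
$$\beta(\mathcal T_2')\le\|U\|_\infty\lesssim\|U^\circ\|+T^3[f]\lesssim\mu_2.$$
For $N>2$, apply (22) to the previous run. Together with Lemma 8 and (F1), it gives
$$\beta(\mathcal T_N')\le E_{N/2}+C\alpha\zeta_{N/2}\le C_\alpha\mu_N.$$

Now consider the Newmark solution on $\mathcal T_N'$, which is used only in the proof. By (6), its error satisfies $E'\le C_\alpha'\mu_N$. Its functions $g_j$ are piecewise polynomial on $\mathcal T_N'$. By (11) and (F3),
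$$\bar\beta(\mathcal T_N)\le\max_j|(I-\Pi_{\mathcal T_N})Gg_j|_1+4\gamma_1E'\lesssim(q_0^b+\gamma_1)E'.$$
This proves (21) for large $b$ and small $\gamma_1$.

By (22) the algorithm stops, and Theorem 1 gives the asserted accuracy.

*Optimality.* Suppose the algorithm does not stop at $N$, so that $\mu_N\gtrsim\varepsilon$. If $c$ is small, applying (5) to the competitor gives
$$\beta(\mathcal T_*)+\mu(\sigma_*)<\mu_N.$$
Since $\mu$ is nondecreasing, $\sigma_*^3<T^3/N^2$. We draw three conclusions.

* Hölder's inequality gives $\sigma_*^3\ge T^3/N_*^2$. Hence $N<N_*$.
* Admissibility gives $\kappa(\mathcal T_*)\le\gamma T/N$. By (20), a bounded number of refinement rounds reduces this to $\gamma_1T/(2N)$. Hence $\#\mathcal B_{2N}\lesssim\#\mathcal T_*$.
* For every $n$, $\mathcal E(w^n,\mathcal T_*)^{1/2}\le E_N+\beta(\mathcal T_*)\le\alpha\zeta_N$. Hence Lemma 8 gives $\#\mathcal S\le2\#\mathcal T_*$.

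By (F2), $\#\mathcal T_{2N}\lesssim\#\mathcal T_*$. The same bound holds for $\mathcal T_2$, by (20) and $\kappa(\mathcal T_*)\le T$. The numbers of steps form a geometric sequence bounded by $2N_*$, so summation completes the proof. ∎

## 6. Arbitrary schemes and mesh changes

Now let $W=(w,z):[0,T]\to\mathcal H$ be **any** bounded, piecewise continuous approximation. Put $e=U-W$ and $E=\|e\|_\infty$. In this section, $V_h$, $P$, $L_h$ and $\kappa$ refer to a fixed auxiliary space, which need not be related to the meshes of $W$.

As in [3], we treat low and high frequencies separately. The low frequencies of the error are computed by one coarse solve. The high frequencies are obtained from elliptic problems.

Fix an integer $q\ge2$ and $\delta\in(0,1]$. Split $[0,T]$ into equal slabs of length $s$. Let $\mathsf DW$ be the slabwise time derivative of the $L^2$-projection of $W$ onto polynomials in $t$ of degree less than $q$. Choose the auxiliary space and a uniform auxiliary step $k$ so that
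$$T(\kappa+k)\le\delta^3s^2.\tag{23}$$
Put $\ell=\delta s$ and $\Sigma=(I-\ell L_h)^{-2}$. Compute
$$r(t)=PK(U_0-W(t))+\int_0^tP(W+KF),$$
$$y^0=0,\qquad y^{n+1}=y^n+L_h\int_{nk}^{(n+1)k}(y^{n+1}+r)\,dt.$$
With $n=\lfloor t/k\rfloor$, define
$$\tilde e(t)=\Sigma L_h\big(y^n+r(t)\big)+(I-\Sigma P)\big(K(\mathsf DW-F)-W\big)(t).$$

**Theorem 6.** *Let $f\in W^{q,1}(0,T;L^2)$ and $U\in C^q([0,T];\mathcal H)$. Then*
$$\|e-\tilde e\|_\infty\le C_q\,\delta\,(E+{\rm osc}),\qquad{\rm osc}=s^q\big(\|U^{(q)}(0)\|+\|f^{(q)}\|_{L^1(0,T;L^2)}\big),$$
*where $C_q$ depends only on $q$. In particular,*
$$(1-C_q\delta)E-C_q\delta\,{\rm osc}\ \le\ \|\tilde e\|_\infty\ \le\ (1+C_q\delta)E+C_q\delta\,{\rm osc}.$$

*Proof.* Condition (23) implies $\kappa+k\le\ell\le T$.

*Low frequencies.* Let $y(t)=\int_0^tPe$. From $(KU)'=U+KF$ we obtain $PKe=y+r$. By (1),
$$y'=Pe=L_h(y+r-PKQe).$$
Since $\|y'\|\le E$ and $\|PKQe\|\le\kappa E$, the values $y(nk)$ satisfy the recursion for $y^n$ with $r$ perturbed by at most $(k+\kappa)E$. As $\|(I-kL_h)^{-1}\|\le1$, it follows that
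$$\|K_h(y(nk)-y^n)\|\le T(k+\kappa)E.$$
Using $\|\Sigma L_h^j\|\le\ell^{-j}$ for $j=1,2$, we get
$$\|\Sigma Pe(t)-\Sigma L_h(y^n+r(t))\|\le(\ell^{-1}+T\ell^{-2})(k+\kappa)E\le2\delta E.$$

*High frequencies.* Since $U=K(U'-F)$, the remaining part of $e-\tilde e$ is $(I-\Sigma P)K(U'-\mathsf DW)$. By (1),
$$\|(I-\Sigma P)K\|\le\|QK\|+\|(I-\Sigma)K_h\|+2\|KQ\|\le3\kappa+2\ell\le5\delta s.$$
Polynomial approximation and an inverse estimate in time give
$$\|U'-\mathsf DW\|_\infty\le\|U'-\mathsf DU\|_\infty+\|\mathsf De\|_\infty\le C_qs^{-1}\big(s^q\|U^{(q)}\|_\infty+E\big).$$
Finally, the energy inequality for $U^{(q)}$ gives $s^q\|U^{(q)}\|_\infty\le{\rm osc}$. ∎

**Evaluation.** Let $\widehat V$ be a finite element space containing $V_h$ and the spaces used by $W$ on the current slab. Let $\widehat P$ and $\widehat\Pi$ be its projections. Then
$$\|\tilde e(t)\|^2=\|\widehat P\tilde e(t)\|^2+|(I-\widehat\Pi)G(f-\mathsf Dz)(t)|_1^2.$$
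The first term is computable. The second is the Galerkin error of a Poisson problem with a known right-hand side. Any two-sided elliptic estimator therefore gives a two-sided estimator for $E$, with constants independent of the number of mesh changes.

**Size of the auxiliary problem.** The term ${\rm osc}$ depends only on the data, since $U^{(q)}(0)$ is determined by them. Suppose the hypotheses hold for every $q$, and fix any $\nu>0$. Take $s\simeq\delta=\varepsilon^\nu$ and $q\ge1/\nu$. The auxiliary evolution problem then has only $\varepsilon^{-O(\nu)}$ unknowns, and
$$\|\tilde e\|_\infty/E=1+O(\varepsilon^\nu)$$
uniformly over all approximations $W$ with $E\ge\varepsilon$.
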